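# Complete asymptotics of the cubic sine kernel determinant and a Tracy–Widom transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $\det(I-\gamma K)$, where $K$ acts on $(-s,s)$ with the cubic sine kernel or its analogue for any odd polynomial phase. We prove a large $s$ expansion to all orders for every complex $\gamma\neq1$, with no restriction on the poles of the associated Painlevé transcendent. In particular, we find the behavior of the determinant at a pole of the Ablowitz–Segur solution, which answers a question of Bothner and Its. We also let $\gamma\to1$ exponentially fast in $s$ and show that the Tracy–Widom distribution then appears in the constant term.

## 1. Introduction

In a unitary ensemble of large Hermitian matrices, the number of eigenvalues in a rescaled bulk interval $(-s,s)$ is described by $\det(I-\gamma K_{\sin})$, where $K_{\sin}$ has kernel $\sin(\lambda-\mu)/\pi(\lambda-\mu)$. Throughout, we write
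$$1-\gamma=e^{2\pi i\nu},\qquad \kappa=\operatorname{Im}\nu=-\frac1{2\pi}\ln|1-\gamma|,\qquad \mathcal G(\nu)=G(1+\nu)G(1-\nu),$$
where $G$ is the Barnes function. For $\gamma<1$ it is classical [2, 8] that
$$\det(I-\gamma K_{\sin})\sim\mathcal G(i\kappa)^2e^{-4\kappa s}(4s)^{2\kappa^2},\qquad s\to\infty.$$

Let $p$ be a real odd polynomial of degree $d\ge3$ with positive leading coefficient. We study
$$D(s,\gamma)=\det(I-\gamma K)_{L^2(-s,s)},\qquad K(\lambda,\mu)=\frac{\sin(p(\lambda)-p(\mu))}{\pi(\lambda-\mu)}.$$
The *cubic case* $p(\lambda)=\frac43\lambda^3+x\lambda$ arises in the analysis of a quadratic zero of the eigenvalue density [6] and of non-equilibrium Fermi states [4]. For this case Bothner and Its [7] obtained the following results. Here $u_{AS}$ is the Ablowitz–Segur solution of $u''=xu+2u^3$, fixed by $u_{AS}\sim\gamma\,\mathrm{Ai}$ at $+\infty$.

1. For fixed $\gamma<1$,
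$$\ln D=-4\kappa p(s)+2\kappa^2\ln(16s^3)+2\ln\mathcal G(i\kappa)-\int_x^\infty(t-x)u_{AS}^2(t)\,dt+O(s^{-1}).\tag{1.1}$$
(For $\gamma<-1$ the function $u_{AS}$ has real poles, and (1.1) makes sense only to the right of them.)

2. For $\gamma>1$ and $x>(\frac32\ln\gamma)^{2/3}$, where $u_{AS}$ has no poles, they located the large zeros of $D$. They also found $\ln|D|$ up to terms $\chi_1\ln s+\chi_2$ with undetermined constants.

They asked what happens when $\gamma>1$ and $x$ is a pole of $u_{AS}$.

To state our results, let $\Sigma^0_+$ be the union of the rays $i+e^{i\pi/2d}\mathbb R_+$ and $i-e^{-i\pi/2d}\mathbb R_+$, oriented from left to right. Let $H_y$ be the operator on $L^2(0,\infty)$ with kernel $A(t+t'+y)$, where
$$A(t)=\frac1\pi\int_{\Sigma_+^0}e^{2i(p(\lambda)+t\lambda)}d\lambda .$$
Define entire functions of $(y,\gamma)$ by
$$F_\pm(y)=\det(I\mp\gamma H_y),\qquad F=F_+F_-,\qquad W=F_+'F_--F_+F_-'.$$
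In the cubic case $A(t)=\mathrm{Ai}(x+t)$, and by [23]
$$F(y)=\det(I-\gamma^2K_{\rm Ai})_{L^2(x+y,\infty)},\qquad \frac{W(y)}{F(y)}=u_{AS}(x+y),\qquad(\ln F)''=-\frac{W^2}{F^2}.\tag{1.2}$$
For $d>3$, $F$ is related in the same way to the Painlevé II hierarchy [9]. Finally, put
$$N=4sp'(s),\qquad Z(\nu)=e^{2i\nu p(s)}N^{-\nu^2}.$$

**Theorem 1.** *There are entire functions $a_j(\nu),b_j(\nu)$, depending on $p$, such that for every $J\ge1$, as $s\to\infty$,*
$$D(s,\gamma)=\sum_{|m|\le J}\sum_{j=0}^{J-1}\frac{a_j(\nu+m)Z(\nu+m)^2+b_j(\nu+m)Z(\nu+m)Z(\nu+m+1)}{s^j}+O\Big(\frac{|Z(\nu)|^2}{s^{J}}\Big).\tag{1.3}$$
*This holds uniformly on compact subsets of the closed strip $|\operatorname{Re}\nu|\le\frac12$, hence for all $\gamma\in\mathbb C\setminus\{1\}$, and locally uniformly in the coefficients of $p$. The expansion may be differentiated termwise in $s$. Moreover,*
$$a_j=\mathcal G(\nu)^2\frac{(2i\nu)^j}{j!}F^{(j)}(0)\quad(j=0,1,2),\qquad b_0=0,\qquad b_1=2\mathcal G(\nu)\mathcal G(\nu+1)W(0).\tag{1.4}$$

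For every real $\gamma<1$ this gives
$$D=\mathcal G(i\kappa)^2e^{-4\kappa p(s)}N^{2\kappa^2}\big[F(-2\kappa/s)+O(s^{-3})\big].$$
This sharpens (1.1) and remains valid at and beyond the poles. For $\gamma>1$ put
$$\sigma(s)=2p(s)-2\kappa\ln N+2\arg\Gamma(\tfrac12+i\kappa),\qquad \mathcal M(s)=2\big|\mathcal G(\tfrac12+i\kappa)\big|^2e^{-4\kappa p(s)}N^{2\kappa^2-\frac12}.$$

**Theorem 2.** *For $\gamma>1$, as $s\to\infty$,*
$$D=\mathcal M(s)\Big[F(0)\cos\sigma+\frac{W(0)-F'(0)(\sin\sigma+2\kappa\cos\sigma)}{s}+O(s^{-2})\Big].\tag{1.5}$$
*In the cubic case there are two possibilities.*

*(i) If $x$ is not a pole of $u_{AS}$, the large zeros of $D$ are simple and are given by $\sigma(s_n)=\frac\pi2+n\pi+O(s_n^{-1})$.*

*(ii) If $x$ is a pole of $u_{AS}$ with residue $\varepsilon=\pm1$, then $F'(0)\ne0$ and*
$$D=\frac{F'(0)\mathcal M(s)}{s}\big[\varepsilon-\sin\sigma-2\kappa\cos\sigma+O(s^{-1})\big].\tag{1.6}$$
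*For $\gamma\neq2$ the large zeros are simple and form two sequences,*
$$\sigma(s_n)=\frac{\varepsilon\pi}2+2n\pi+O(s_n^{-1}),\qquad \sigma(\tilde s_n)=\frac{\varepsilon\pi}2-2\arctan2\kappa+2n\pi+O(\tilde s_n^{-1}).$$

Thus at a pole the determinant loses one power of $s$, half of its zeros stay in place, and the other half are displaced. Formula (1.5) also supplies the constants left open in [7]:
$$\chi_1=6\kappa^2-\tfrac32,\qquad \chi_2=(8\kappa^2-1)\ln2+2\ln\big|\mathcal G(\tfrac12+i\kappa)\big|.$$

Our last result allows $\gamma\to1$.

**Theorem 3.** *Fix $L>0$ and let $\gamma=1-e^{-2\pi\kappa}$. As $s\to\infty$, uniformly for $0\le\kappa\le Ls$,*
$$\ln D=-4\kappa p(s)+2\kappa^2\ln N+2\ln\mathcal G(i\kappa)-\frac{4d\kappa^3}{N}+\ln F\Big(-\frac{2\kappa}s\Big)+O\Big(\frac{\kappa}{s^2}\Big).\tag{1.7}$$
*In particular, in the cubic case with $\kappa=ts/2$ and fixed $t>0$,*
$$\frac{D(s,1-e^{-\pi ts})}{\mathcal G(i\kappa)^2e^{-4\kappa p(s)}N^{2\kappa^2}}=e^{-3t^3/32}F_{TW}(x-t)+O(s^{-1}),\tag{1.8}$$
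*where $F_{TW}$ is the GUE Tracy–Widom distribution function.*

We now compare these results with earlier work. Sums over integer shifts of a jump exponent go back to the Basor–Tracy conjecture [1], proved at leading order in [11]. For generalized sine kernels with an injective phase, such periodicity was conjectured to all orders in [16]; see also [17] and, for Painlevé V, [18]. Our rescaled phase is not injective, and this produces the mixed terms $Z(\nu+m)Z(\nu+m+1)$. At a pole they contribute to the leading order.

Nondegenerate stationary points were treated recently in [20], for a quadratic phase and $\gamma\in[-1,1]$, and in [19], for a related kernel on the whole line. For the sine kernel, the limit $\gamma\to1$ was studied in [5]. These results do not apply to the present kernels. We do not treat the remaining range $s\ll\kappa\lesssim s^d$ of the transition to $\gamma=1$.

The proofs begin with a nonlinear steepest descent analysis [13] along the lines of [7], with modified parametrices that allow $\nu$ to grow. For Theorem 1 we need this analysis only for *small* $\nu$. A polynomial a priori bound and Hadamard's three circles theorem then carry the whole expansion to all $\nu\in\mathbb C$. In this way we never meet the Painlevé poles or the singular Riemann–Hilbert problem (RHP) of [7]. Analyticity in the exponents has been exploited before for leading-order Fisher–Hartwig asymptotics; see [14].

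Sections 2–6 contain the Riemann–Hilbert analysis, and Section 7 derives the expansion for small $\nu$. The three theorems are proved in Sections 8–10.

## 2. Riemann–Hilbert approach – setup and logarithmic derivatives

We use the Pauli matrices $\sigma_1,\sigma_3$, together with
$$\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\sigma_-=\sigma_+^T,\qquad\Omega=\begin{pmatrix}-1&1\\-1&1\end{pmatrix}.$$

**Lemma 1** ([15, 12]). *Let $\mathcal K$ be a trace class operator on an oriented contour, with kernel $f^T(z)h(z')/(z-z')$, where $f^Th=0$. Then $I-\mathcal K$ is invertible if and only if there is a matrix $Y$, analytic off the contour and at most logarithmic at its endpoints, with*
$$Y_+=Y_-(I-2\pi ifh^T),\qquad Y=I+Y_1z^{-1}+O(z^{-2})\quad(z\to\infty).$$
*In that case $\tilde f=(I-\mathcal K)^{-1}f$ equals $Y_\pm f$, the resolvent kernel on the diagonal is $h^TY_\pm^{-1}\tilde f'$, and*
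$$Y(z)=I-\int\frac{\tilde f(z')h^T(z')}{z'-z}dz'.\tag{2.1}$$

Suppose $f$ and $h$ depend on a parameter $y$ through the factors $e^{iyz\sigma_3}$ and $e^{-iyz\sigma_3}$. Then $\partial_y\mathcal K$ has kernel $if^T(z)\sigma_3h(z')$, so
$$\partial_y\ln\det(I-\mathcal K)=-i\int\tilde f^T\sigma_3h=-i\operatorname{tr}(\sigma_3Y_1).\tag{2.2}$$

To determine the constant term we shall deform $p$ to $p_y(\lambda)=p(\lambda)+y\lambda$ with $y\ge0$. Whenever $y\neq0$, the symbols $D,N,Z$ refer to $p_y$, while $F,W,H_y$ keep their meaning. Set
$$\theta(z)=p_y(sz),\qquad w=e^{2i\theta(1)}N^{-2\nu},\qquad \mathcal D(s,\nu)=D/Z(\nu)^2,\qquad\Lambda=\ln\mathcal D,$$
and note that $N=4\theta'(1)$. With $\epsilon_0=1/10$, we work for large $s$ in two regimes:
$$\text{(I)}\quad|\nu|\le\epsilon_0,\ \ y\ge0;\qquad\qquad\text{(II)}\quad\nu=i\kappa,\ \ 0\le\kappa\le Ls,\ \ y=0.$$
In both, $|\gamma|<1$ and $(1+|\nu|)^2/N=O(s^{-1})$. All estimates are uniform in these regimes and locally uniform in $p$.

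After the scaling $\lambda=sz$, Lemma 1 applies to $\gamma K$ on $(-1,1)$ with $f=e^{i\theta\sigma_3}(1,1)^T$ and $h=\frac{\gamma}{2\pi i}e^{-i\theta\sigma_3}(1,-1)^T$. The jump of $Y$ is $e^{i\theta\sigma_3}(I+\gamma\Omega)e^{-i\theta\sigma_3}$.

**Proposition 1.** *If $D\ne0$ and $X=Ye^{i\theta\sigma_3}$, then*
$$s\partial_s\ln D=\frac{\gamma}{\pi i}\lim_{z\to1}\operatorname{tr}(X^{-1}X'\Omega),\qquad\partial_y\ln D=-is\operatorname{tr}(\sigma_3Y_1).\tag{2.3}$$

*Proof.* The quantity $-s\partial_s\ln D$ is the sum of the diagonal values of the rescaled resolvent kernel at $z=\pm1$. These are equal because $p$ is odd. By Lemma 1 the diagonal value is $-\frac\gamma{2\pi i}\operatorname{tr}(X^{-1}X'\Omega)$, which is analytic at $z=1$. The second identity is (2.2). ∎

## 3. First transformation of the RHP – opening of lenses

The jump of $Y$ factors as $S_L(1-\gamma)^{\sigma_3}S_U$, where
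$$S_U=I+\frac{\gamma e^{2i\theta}}{1-\gamma}\sigma_+,\qquad S_L=I-\frac{\gamma e^{-2i\theta}}{1-\gamma}\sigma_-.$$
Let $\Sigma_+$ be an arc in the upper half-plane joining $-1$ and $1$, and let $\Sigma_-=-\Sigma_+$. Orient both from $-1$ to $1$. With $M(z)=\big(\frac{z-1}{z+1}\big)^{\nu\sigma_3}$, define $S=YS_U^{-1}M^{-1}$ in the upper lens, $S=YS_LM^{-1}$ in the lower lens, and $S=YM^{-1}$ elsewhere. The $Y$-RHP is equivalent to the following one.

- $S$ is analytic off $\Sigma_+\cup\Sigma_-$, and $S(\infty)=I$.
- On $\Sigma_\pm$ the jump matrix is $I\pm\gamma e^{\pm2iq}\sigma_\pm$, where $q(z)=\theta(z)+i\nu\ln\frac{1+z}{1-z}$.
- $SM=O(\ln|z\mp1|)$ as $z\to\pm1$.

Let $C_0,C_{\pm1}$ be clockwise circles of a small fixed radius $r_0$ about $0,\pm1$. Inside them, $\Sigma_\pm$ will be the jump contours of the parametrices below. Outside them, we take $\Sigma_+$ polygonal and contained in a fixed compact subset of
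$$\{0<\arg z<\pi/d\}\cup\{\pi-\pi/d<\arg z<\pi\}.$$
On bounded sets we have, for some $\tau=\tau(s,y)\in(0,1]$,
$$4\theta(z)/N=\tau z^d/d+(1-\tau)z+O(s^{-2}).\tag{3.1}$$
Since $\nu=o(N)$, it follows that $\pm\operatorname{Im}q\ge cN$ on $\Sigma_\pm$ outside the circles. The jumps there are $I+O(e^{-cN})$.

## 4. Construction of a parametrix at the origin

Put $\Sigma_-^0=-\Sigma_+^0$, oriented from left to right. For complex $y$, let $\Phi(\lambda;y)$ solve the RHP with jumps $I\pm\gamma e^{\pm2ip_y}\sigma_\pm$ on $\Sigma^0_\pm$ and $\Phi(\infty)=I$. Its relation to $F$ is known [3, 9]. We include a proof in our normalization.

**Lemma 2.** *(a) $H_y$ is trace class. For real $y$ we have $\|H_y\|<1$, and $H_y$ has the same nonzero singular values as $(I-\Pi)e^{2ip_y}\Pi$. Here $\Pi$ is the orthogonal projection of $L^2(\mathbb R)$ onto the Hardy space of the upper half-plane.*

*(b) Given $L'>0$, there is $c_0>0$ such that $\Phi$ exists and is holomorphic in $(y,\gamma)$ for $|\gamma|\le1$, $\operatorname{Re}y\ge-L'$, $|\operatorname{Im}y|\le c_0$. Uniformly there, it has a complete expansion $\Phi\sim I+\sum_{j\ge1}\Phi_j(y)\lambda^{-j}$, whose coefficients and remainders carry a factor $O(e^{-\operatorname{Re}y})$. Moreover $\sigma_1\Phi_j\sigma_1=(-1)^j\Phi_j$, and*
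$$\Phi_1=\frac i2\begin{pmatrix}v&u\\-u&-v\end{pmatrix},\qquad v=\frac{F'}F,\qquad u=\frac WF.\tag{4.1}$$

*Proof.* (a) Let $T_\pm:L^2(0,\infty)\to L^2(\Sigma_\pm^0)$ have kernels $\pi^{-1/2}e^{\pm i(p_y(\lambda)+2\lambda t)}$. They are Hilbert–Schmidt and entire in $y$, and $T_\pm^TT_\pm=H_y$.

Let $y$ be real. For $g\in L^2(0,\infty)$ put $\tilde g(t)=\int_0^\infty A(t+t'+y)g(t')dt'$. Deforming $\Sigma_+^0$ to $\mathbb R$, first for $g\in C_c^\infty$, gives
$$e^{2ip_y(\lambda)}\int_0^\infty e^{2i\lambda t}g(t)\,dt=\int_{\mathbb R}e^{-2i\lambda t}\tilde g(t)\,dt.$$
This proves the claim on singular values and shows that $\|\tilde g\|_{L^2(\mathbb R)}=\|g\|$. As $\tilde g$ is entire, it cannot vanish on $t<0$ unless $g=0$. Compactness now gives $\|H_y\|<1$.

(b) Let $\mathbf 1_\pm$ be the indicators of $\Sigma_\pm^0$. Apply Lemma 1 with
$$f=(e^{ip_y}\mathbf 1_+,\ e^{-ip_y}\mathbf 1_-)^T,\qquad h=\tfrac\gamma{2\pi i}(e^{-ip_y}\mathbf 1_-,\ -e^{ip_y}\mathbf 1_+)^T.$$
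We have $(\lambda-\mu)^{-1}=-2i\int_0^\infty e^{2i(\lambda-\mu)t}dt$ for $\operatorname{Im}(\lambda-\mu)>0$. Hence $\mathcal K$ is off-diagonal with blocks $-\gamma T_\pm T_\mp^T$, and $\det(I-\mathcal K)=F(y)$.

By (a), $F\ne0$ for real $y$ and $|\gamma|\le1$. Also $\|\mathcal K\|\to0$ as $\operatorname{Re}y\to+\infty$. So $(I-\mathcal K)^{-1}$ is uniformly bounded on the stated set if $c_0$ is small. The functions $h$ and $\tilde f=f+\mathcal K\tilde f$ extend analytically to within distance $\frac12$ of the contours, where they are $O(e^{-\operatorname{Re}y/2-c|\lambda|^d})$. The expansion follows from (2.1). A small shift of the contours makes it uniform up to $\Sigma_\pm^0$.

Uniqueness gives $\Phi(-\lambda)=\sigma_1\Phi(\lambda)\sigma_1$, and (2.2) gives $v=F'/F$. For small $\gamma$, the Neumann series for $(\Phi_1)_{12}=\int\tilde f_1h_2$ yields
$$u=\sum_{m\text{ odd}}\gamma^mH_y^m(0,0).$$
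Shifting all integration variables by $y/2$ shows that $\partial_y\operatorname{tr}H_y^m=-\frac m2H_y^m(0,0)$. Thus $u=\partial_y\ln(F_+/F_-)=W/F$. This extends to the whole set by analyticity. ∎

As in [10], we let the parameter of the model problem depend on $z$. Write
$$q(z)=p(sz)+\eta(z)sz,\qquad\eta(z)=y+\frac{i\nu}{sz}\ln\frac{1+z}{1-z},\qquad\eta_0=\eta(0)=y+\frac{2i\nu}s.$$
The function $\eta$ is even and analytic. If $r_0$ is small, depending on $L$, its values for $|z|\le r_0$ lie in the set of Lemma 2(b) with $L'=2L+1$. Inside $C_0$ we take $\Sigma_\pm=s^{-1}\Sigma_\pm^0$ and define
$$P(z)=\Phi(sz;\eta(z)).\tag{4.2}$$
This function has exactly the jumps of $S$.

## 5. Construction of parametrices at the edge points

Let $\psi(a,\xi)=\xi^aU(a,1,\xi)$ for $|\arg\xi|\le\pi$, where $U$ is Kummer's function. We use three facts from [21, §§13.2, 13.7(ii)]. First, $U(a,1,\xi)=O(\ln\xi)$ at $\xi=0$. Second,
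$$\psi(a,re^{i\pi})-\psi(a,re^{-i\pi})=\frac{2\pi i}{\Gamma(a)^2}r^{2a-1}e^{-r}\psi(1-a,r),\qquad r>0.\tag{5.1}$$
Third, by Olver's error bounds, uniformly when $(1+|a|)^2/|\xi|$ is small,
$$\psi(a,\xi)=\sum_{j<J}\frac{(a)_j^2}{j!}(-\xi)^{-j}+O\big(|(a)_J|^2|\xi|^{-J}\big).\tag{5.2}$$

With $g_\pm=\Gamma(1\pm\nu)/\Gamma(\mp\nu)$, the confluent hypergeometric model (compare [7]) is
$$\Psi(\zeta)=\begin{pmatrix}\psi(-\nu,-i\zeta)&\frac{ig_+}\zeta\psi(1+\nu,i\zeta)\\[2pt]-\frac{ig_-}\zeta\psi(1-\nu,-i\zeta)&\psi(\nu,i\zeta)\end{pmatrix}\sim I+\frac{\Psi_1}\zeta+\cdots,\qquad\Psi_1=i\begin{pmatrix}-\nu^2&g_+\\-g_-&\nu^2\end{pmatrix}.$$
Orient the rays $\pm i\mathbb R_+$ towards $0$. By (5.1) and the identity $\frac\gamma{1-\gamma}e^{i\pi\nu}=-2i\sin\pi\nu$, the jumps of $\Psi$ on them are
$$I\pm\frac{\gamma}{1-\gamma}\big(\zeta^{2\nu}e^{i\zeta}\big)^{\pm1}\sigma_\pm .$$

Consider $\Xi=\Psi\zeta^{\nu\sigma_3}e^{i\zeta\sigma_3/2}$ in $\operatorname{Re}\zeta>0$. Its continuation to $\mathbb C\setminus\mathbb R_-$ has jump $I+\gamma\Omega$ and is $O(\ln\zeta)$ at $0$. Hence $\Xi$ is an entire unimodular matrix times $I+\frac\gamma{2\pi i}\Omega\ln\zeta$. In particular $\mathcal B(\zeta)=\frac\gamma{2\pi i}\Xi\Omega\Xi^{-1}$ is entire, and Liouville's theorem gives
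$$\Xi'\Xi^{-1}=\frac i2\sigma_3+\frac B\zeta,\qquad B=\mathcal B(0)=\nu\sigma_3+\frac i2[\Psi_1,\sigma_3]=\begin{pmatrix}\nu&g_+\\g_-&-\nu\end{pmatrix}.\tag{5.3}$$

The usual local variable at $z=1$ is $\zeta_0=2(\theta(z)-\theta(1))$. For large $\nu$ it leads to an exponentially large prefactor on $C_1$, so we correct it. Put
$$\ell(z)=\ln\Big(\frac{\zeta_0}{N}\,\frac{z+1}{z-1}\Big),\qquad\rho=\frac{2N\ell}{\zeta_0},\qquad\zeta=\zeta_0+2i\nu\ell=\zeta_0\Big(1+\frac{i\nu\rho}N\Big),$$
$$\beta(z)=i\theta(1)-\nu\ln N-\nu\ln\Big(1+\frac{i\nu\rho}N\Big).$$
Here $\ell(1)=0$. By (3.1), $\ell$ and $\rho$ are analytic and uniformly bounded inside $C_1$. The map $\zeta$ is conformal there, and $|\zeta|\asymp N$ on $C_1$. By construction,
$$e^{\beta}\zeta^\nu e^{i\zeta/2}=e^{i\theta}\Big(\frac{z-1}{z+1}\Big)^\nu\quad(\operatorname{Re}\zeta\ge0),\qquad e^{2\beta}=w\big(1+O(|\nu|^2/N)\big).\tag{5.4}$$

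Inside $C_1$ we take $\Sigma_\pm=\zeta^{-1}(\pm i\mathbb R_+)$ and define
$$P(z)=e^{\beta\sigma_3}\Psi(\zeta(z))e^{-\beta\sigma_3}.\tag{5.5}$$
By (5.4), $P$ has the jumps and the endpoint behavior required of $S$. Inside $C_{-1}$ we set $P(z)=\sigma_1P(-z)\sigma_1$.

## 6. Second transformation of the RHP – solution via iteration

We seek $S$ in the form $RP$ inside the circles and $R$ outside. Then $R$ must have jump $P$ on the circles and jump $I+O(e^{-cN})$ on the parts of $\Sigma_\pm$ outside them.

In regime (I) we have $|w|^{\pm1}\le N^{1/5}$. For imaginary $\nu$ we have $|w|=1$ and $|g_\pm|=|\nu|$. So Lemma 2, (5.2) and (5.4) give $P=I+O(s^{-1})$ on the circles in both regimes. Therefore $R$ exists for large $s$ and is given by a convergent Neumann series [13]. Reversing the transformations produces $Y$, so $D\ne0$.

For imaginary $\nu$, put
$$\delta=\frac{e^{-y/2}}s+\frac{(1+|\nu|)^2}N,\qquad\widetilde\Psi_1=i\begin{pmatrix}-\nu^2&g_+w\\-g_-w^{-1}&\nu^2\end{pmatrix}.$$
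Then $P-I=O(\delta)$ on the circles. Up to $O(\delta^2)$, it equals $\Phi_1(\eta(z))/(sz)$ on $C_0$ and $\widetilde\Psi_1/\zeta_0$ on $C_1$. One iteration and the residue theorem give, near $z=\infty$,
$$R(z)=I+\frac{\Phi_1(\eta_0)}{sz}+\frac2N\Big(\frac{\widetilde\Psi_1}{z-1}-\frac{\sigma_1\widetilde\Psi_1\sigma_1}{z+1}\Big)+O\Big(\frac{\delta^2}{z}\Big).\tag{6.1}$$
Near $z=1$ the same formula holds with $\widetilde\Psi_1/\zeta_0$ subtracted.

**Proposition 2.** *In both regimes,*
$$s\partial_s\Lambda=4\nu\beta'(1)+2\operatorname{tr}\left[R^{-1}(1)R'(1)\begin{pmatrix}\nu&g_+e^{2\beta(1)}\\g_-e^{-2\beta(1)}&-\nu\end{pmatrix}\right].\tag{6.2}$$
*In regime (I) with imaginary $\nu$,*
$$\partial_y\Lambda=v(y+2i\nu/s)+O(s\delta^2).\tag{6.3}$$

*Proof.* Near $z=1$ and outside the lenses, $X=Q\,\Xi(\zeta)$, where $Q=Re^{\beta\sigma_3}$ is analytic. By (2.3) and (5.3),
$$s\partial_s\ln D=2\operatorname{tr}\big(Q^{-1}(1)Q'(1)B\big)+2\zeta'(1)\lim_{\zeta\to0}\operatorname{tr}\Big[\Big(\frac i2\sigma_3+\frac B\zeta\Big)\mathcal B(\zeta)\Big].$$
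Since $\operatorname{tr}\mathcal B^2\equiv0$, we have $\operatorname{tr}B^2=\operatorname{tr}B\mathcal B'(0)=0$, and the limit is $i\nu$. Next, $\zeta'(1)=N/2+2i\nu\ell'(1)$ and $2\ell'(1)=s\partial_s\ln N$. Hence $2i\nu\zeta'(1)=s\partial_s\ln Z(\nu)^2$, which proves (6.2).

Near infinity $Y=RM$. So (2.3), (4.1) and (6.1) give
$$\partial_y\ln D=4i\nu s-\frac{8\nu^2s}N+v(\eta_0)+O(s\delta^2).$$
The first two terms equal $\partial_y\ln Z(\nu)^2$. ∎

## 7. Asymptotics of $\det(I-\gamma K)$ – preliminary steps

From now on $y=0$ unless stated otherwise. Call a function of $(s,\nu)$ *admissible* if, for every $J$ and uniformly for $|\nu|<\epsilon_0$, it equals
$$\sum_{j<J}\ \sum_{d|k|\le j}c_{jk}(\nu)w^ks^{-j}+O(s^{-J/2})\tag{7.1}$$
with bounded holomorphic coefficients $c_{jk}$. Each monomial here is $O(s^{-4j/5})$. Admissible functions form an algebra that is closed under exponentiation.

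**Proposition 3.** *$\mathcal D$ is admissible, and the $s$-derivative of its remainder in (7.1) is $O(s^{d-J/2})$. The formal series $E_k(\nu)=\sum_jc_{jk}(\nu)s^{-j}$ for $\mathcal D$ satisfy*
$$E_0=\mathcal G(\nu)^2F(2i\nu/s)+O(s^{-3}),\qquad NE_1=\frac{2\mathcal G(\nu)\mathcal G(\nu+1)W(0)}s+O(s^{-2}).\tag{7.2}$$

*Proof. Step 1: the form of the expansion.* On $C_0$, $P-I$ has an expansion in positive powers of $s^{-1}$. On $C_{\pm1}$, by (5.2) and (5.5), each entry of $P-I$ is $s^{-d}$ or $w^{\pm1}s^{-d}$ times a series in $s^{-1}$. The Neumann series shows that $R^{-1}(1)R'(1)$ is admissible, with no constant term. By (6.2), $s\partial_s\Lambda$ has a complete expansion in monomials $w^ks^{-j}$ with $j\ge\max\{1,d(|k|-1)\}$.

The terms with $k=0$ integrate to powers of $s^{-1}$, without logarithms. For $k\ne0$ we use repeatedly
$$s\partial_s\Big(\frac{2w^ks^{-j}}{ikN}\Big)=w^ks^{-j}\big(1+O(s^{-d})\big),\tag{7.3}$$
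where the last factor is a convergent series in $s^{-1}$. Integration thus raises $j$ by at least $d$. Hence $\Lambda$ is admissible, with a holomorphic constant term $\Lambda_\infty(\nu)$, and its expansion can be differentiated termwise. The same is then true of $\mathcal D=e^\Lambda$.

*Step 2: the first terms.* Since $d\ge3$, only $C_0$ contributes to the terms of $R$ with $j\le2$. We have $\eta(z)-\eta_0=O(z^2/s)$. So on $C_0$,
$$P=\big(I+s^{-2}V(z)\big)\Big(I+\frac{\Phi_1(\eta_0)}{sz}+\frac{\Phi_2(\eta_0)}{(sz)^2}\Big)+O(s^{-3}),$$
with $V$ analytic inside $C_0$. To this order, $R$ outside $C_0$ equals the second factor. Therefore, modulo terms with $j\geq3$,
$$R^{-1}(1)R'(1)=-\frac{\Phi_1(\eta_0)}s+\frac{\Phi_1(\eta_0)^2-2\Phi_2(\eta_0)}{s^2}.$$
The last numerator commutes with $\sigma_1$, so its trace against $\sigma_3$ vanishes. By (6.2), the $k=0$ part of $s\partial_s\Lambda$ is
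$$-\frac{2i\nu}sv(\eta_0)+O(s^{-3})=s\partial_s\ln F(2i\nu/s)+O(s^{-3}).$$
The $k=1$ part begins with $iu(0)g_+w/s$. By (7.3) it contributes $2u(0)g_+w/(sN)$ to $\Lambda$. Products of oscillating terms in $e^\Lambda$ have $j\ge2d$ and do not affect (7.2). Since $g_+=\mathcal G(\nu+1)/\mathcal G(\nu)$, it remains to show that $e^{\Lambda_\infty}=\mathcal G(\nu)^2F(0)$.

*Step 3: the constant.* By analyticity we may take $\nu$ imaginary. Fix $s$ and let $y\to+\infty$. We apply [16, Theorem 2.1] with fast phase $\lambda$, large parameter $2y$, $g=2ip$ and constant weight. For $|\gamma|<1$ it states that
$$\ln D=4i\nu(p(s)+ys)-2\nu^2\ln(4sy)+2\ln\mathcal G(\nu)+o(1).$$
That is, $\Lambda\to2\ln\mathcal G(\nu)$. As $N=4s(p'(s)+y)$, we have $\int_0^\infty s\delta^2dy=O(s^{-1})$. Integrating (6.3) over $y>0$ gives
$$\Lambda|_{y=0}=2\ln\mathcal G(\nu)+\ln F(2i\nu/s)+O(s^{-1}).$$
Letting $s\to\infty$ completes the proof. ∎

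The next estimate is the only input needed for other values of $\nu$.

**Proposition 4.** *For each $r>0$ there is $\alpha(r)\ge0$ such that $|\mathcal D|+|\partial_s\mathcal D|=O(s^{\alpha(r)})$ uniformly for $|\nu|\le r$.*

*Proof.* The operator $K$ is the compression to $(-s,s)$ of $\Pi_1-\Pi_2$, where $\Pi_1=e^{-ip}\Pi e^{ip}$ and $\Pi_2=e^{ip}\Pi e^{-ip}$ are orthogonal projections. So $K$ is self-adjoint and $\|K\|\le1$. Write
$$\Pi_1-\Pi_2=\Pi_1(I-\Pi_2)\Pi_1-\big[(I-\Pi_1)\Pi_2+\Pi_1\Pi_2(I-\Pi_1)\big].$$
The first term is nonnegative. By Lemma 2(a), the bracket has trace norm at most $2\|H_0\|_1$. Hence the absolute values of the negative eigenvalues of $K$ sum to at most $2\|H_0\|_1$, and
$$\|K-K^2\|_1\le\operatorname{tr}(K-K^2)+8\|H_0\|_1.$$

Put $\varphi_\nu(t)=(1-\gamma t)e^{-2\pi i\nu t}$. Since $\operatorname{tr}K=2p(s)/\pi$,
$$\det\varphi_\nu(K)=\mathcal D\,N^{-2\nu^2}.$$
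The coefficient of $\nu^2$ in the logarithm of the left side is $-2\pi^2\operatorname{tr}(K-K^2)$. As $\Lambda$ is bounded for $|\nu|<\epsilon_0$, Cauchy's estimate gives $\operatorname{tr}(K-K^2)=\pi^{-2}\ln N+O(1)$.

Now $\varphi_\nu(0)=\varphi_\nu(1)=1$. So $|\varphi_\nu(t)-1|\le C_r|t-t^2|$ for $|t|\le1$ and $|\nu|\le r$, and therefore
$$\|\varphi_\nu(K)-I\|_1=O(\ln s).$$
After rescaling to $(-1,1)$, $\partial_sK$ has kernel
$$\cos(\theta(z)-\theta(z'))\,\frac{zp'(sz)-z'p'(sz')}{\pi(z-z')}.$$
It has bounded rank and trace norm $O(s^{d-1})$. The power series of $\varphi_\nu$ then gives $\|\partial_s\varphi_\nu(K)\|_1=O(s^{d-1})$. Both claims follow from the standard inequalities [22, Chapter 3]
$$|\det(I+T)|\le e^{\|T\|_1},\qquad|\det(I+T)-\det(I+T')|\le\|T-T'\|_1e^{1+\|T\|_1+\|T'\|_1}.\qquad∎$$

## 8. Asymptotics of $\det(I-\gamma K)$ – proof of Theorem 1

Fix $r\ge1$ and put $\vartheta=\ln2/\ln(2r/\epsilon_0)$. For an entire function $f$, the three circles theorem reads
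$$\max_{|\nu|\le r}|f|\le\Big(\max_{|\nu|\le\epsilon_0}|f|\Big)^{\vartheta}\Big(\max_{|\nu|\le2r}|f|\Big)^{1-\vartheta}.\tag{8.1}$$
Let $c_{jk}$ be the coefficients of $\mathcal D$ in (7.1).

*Step 1: the coefficients are entire.* Fix $(j,k)$ and take $J>j$. Choose $\phi\in C_c^\infty(1,2)$ with $\int\phi(t)t^{-l}dt=\delta_{lj}$ for $0\le l<J$. Define the entire functions
$$f_s(\nu)=s^j\int\phi(t)\,\mathcal D(st,\nu)\,w(st)^{-k}dt.$$
For $|\nu|<\epsilon_0$, insert (7.1). A term with index $k'\ne k$ contains the phase $2(k'-k)p(st)$, whose $t$-derivative is of order $s^d$. By repeated integration by parts it is smaller than any power of $s$. Thus
$$f_s=c_{jk}+O(s^{j+d|k|-J/2}),\qquad|\nu|<\epsilon_0.$$
On the other hand, Proposition 4 gives
$$f_s(\nu)=O\big(s^{j+\alpha(2r)+2dk\operatorname{Re}\nu}\big),\qquad|\nu|\le2r.\tag{8.2}$$
The exponent in (8.2) does not depend on $J$. For large $J$, (8.1) therefore gives $f_{2s}-f_s=O(s^{-1})$ on $|\nu|\le r$. So $f_{2^n}$ converges uniformly on this disc, and the limit continues $c_{jk}$. Since $r$ is arbitrary, $c_{jk}$ is entire.

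*Step 2: vanishing of coefficients.* If $2d|k|r>j+\alpha(2r)$, the exponent in (8.2) is negative on an open subset of $|\nu|<r$. Then $c_{jk}\equiv0$. Apply this with $4r$ in place of $r$. Every term that actually occurs satisfies $8d|k|r\le j+\alpha(8r)$, and so
$$w^ks^{-j}=O(s^{4d|k|r-j})=O\big(s^{(\alpha(8r)-j)/2}\big),\qquad|\nu|\le2r.\tag{8.3}$$

*Step 3: the expansion holds for all $\nu$.* The remainder
$$\mathcal R_J=\mathcal D-\sum_{j<J}\sum_kc_{jk}w^ks^{-j}$$
is entire in $\nu$. By Proposition 4 and (8.3), both $\mathcal R_J$ and $\partial_s\mathcal R_J$ are $O(s^{\alpha'})$ on $|\nu|\le2r$, with $\alpha'\ge d$ independent of $J$. By Proposition 3 they are $O(s^{d-J/2})$ on $|\nu|\le\epsilon_0$. Now (8.1) gives
$$|\mathcal R_J|+|\partial_s\mathcal R_J|=O(s^{\alpha'-\vartheta J/2}),\qquad|\nu|\le r.$$
Thus $\mathcal D\sim\sum_kE_k(\nu)w^k$ is a complete, termwise differentiable expansion, locally uniformly in $\nu\in\mathbb C$. The averages in Step 1 also show that the coefficients of such an expansion are unique.

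*Step 4: periodicity.* The determinant $D$ is unchanged under $\nu\mapsto\nu+1$, while $w$ becomes $wN^{-2}$. Hence $\mathcal D(s,\nu)=(w/N)^2\mathcal D(s,\nu+1)$. Comparing coefficients gives the identity of formal series
$$E_{k+2}(\nu)=N^{-2k-2}E_k(\nu+1).$$
By induction, for all $m\in\mathbb Z$,
$$E_{2m}(\nu)=N^{-2m^2}E_0(\nu+m),\qquad E_{2m+1}(\nu)=N^{-2m^2-2m}E_1(\nu+m).$$
Define $a_j,b_j$ by $E_0=\sum a_js^{-j}$ and $NE_1=\sum b_js^{-j}$. Since $Z(\nu+m)=Z(\nu)w^mN^{-m^2}$, the modes $k=2m$ and $k=2m+1$ are exactly the two kinds of terms in (1.3).

For $|\operatorname{Re}\nu|\le\frac12$ we have $|Z(\nu+m)/Z(\nu)|\le N^{-|m|(|m|-1)}$. So each term omitted from (1.3) is $O(s^{-J}|Z(\nu)|^2)$, and by Step 3 only finitely many terms matter at this accuracy. Finally, (1.4) holds for small $\nu$ by (7.2), and both sides are entire. ∎

## 9. Asymptotics of $\det(I-\gamma K)$ – proof of Theorem 2

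Take $\nu=-\frac12+i\kappa$ and write $\mathcal E=\mathcal GZ$. Since $\mathcal G(\nu)=\overline{\mathcal G(\nu+1)}$,
$$2\mathcal E(\nu)\mathcal E(\nu+1)=\mathcal M,\qquad\frac{\mathcal E(\nu+1)}{\mathcal E(\nu)}=\frac{\Gamma(\frac12+i\kappa)}{\Gamma(\frac12-i\kappa)}e^{2ip(s)}N^{-2i\kappa}=e^{i\sigma}.$$
All $Z(\nu+m)$ with $m\ne0,1$ are $O(N^{-2}|Z(\nu)|)$. So (1.3) and (1.4) give
$$\frac{2D}{\mathcal M}=\sum_\pm e^{\pm i\sigma}\Big(F(0)+\frac{\pm i-2\kappa}sF'(0)\Big)+\frac{2W(0)}s+O(s^{-2}),$$
which is (1.5). Differentiating a term of the expansion costs at most a factor $s^{d-1}\asymp\sigma'(s)$. Hence the $\sigma$-derivative of the error in (1.5) is also $O(s^{-2})$.

Consider the cubic case. All poles of a Painlevé II transcendent are simple, with residue $\pm1$. By (1.2), $F(0)=0$ exactly when $x$ is a pole of $u_{AS}$. In that case the zero of $F$ is simple and $W(0)=\varepsilon F'(0)$. This proves (1.6).

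After normalization, $D$ is therefore within $O(s^{-1})$, in the $C^1$ sense with respect to $\sigma$, of $\cos\sigma$ in case (i), and of
$$\varepsilon-\sin\sigma-2\kappa\cos\sigma=2\varepsilon\sin\frac\omega2\Big(\sin\frac\omega2+2\kappa\cos\frac\omega2\Big),\qquad\omega=\sigma-\frac{\varepsilon\pi}2,$$
in case (ii). The last function vanishes at $\omega=0$ and $\omega=-2\arctan2\kappa$ modulo $2\pi$. These zeros are simple if $\kappa\ne0$, that is, if $\gamma\ne2$. Both statements on the zeros follow. ∎

**Remark.** For $\gamma=2$, formula (1.6) still holds, but its leading term has double zeros. We make no claim on the multiplicity of the zeros of $D$ in that case.

## 10. Asymptotics of $\ln\det(I-\gamma K)$ – proof of Theorem 3

We evaluate (6.2) in regime (II). Here $\delta=O(s^{-1})$, and the off-diagonal entries of $\widetilde\Psi_1/N$ are $O(s^{-2})$. The version of (6.1) near $z=1$ gives
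$$R^{-1}(1)R'(1)=-\frac{\Phi_1(\eta_0)}s+\frac{i\nu^2}Nk_1\sigma_3+O(s^{-2}),\qquad k_1=\Big[\frac N{\zeta_0}-\frac2{z-1}-\frac2{z+1}\Big]'_{z=1},$$
with $\eta_0=-2\kappa/s\in[-2L,0]$. From the definition of $\beta$,
$$4\nu\beta'(1)=-\frac{4i\nu^3}N\rho'(1)+O(\kappa^4N^{-2}).$$

By (3.1), up to $O(s^{-2})$ we have, with $h=z-1$,
$$\frac{\zeta_0}N=\frac{z^d-1}{2d}=\frac h2(1+c_1h+c_2h^2+\cdots),\qquad c_1=\frac{d-1}2,\quad c_2=\frac{(d-1)(d-2)}6.$$
To the same accuracy, Taylor expansion gives
$$k_1=2(c_1^2-c_2)+\frac12=\frac{d^2+2}6,\qquad\rho'(1)=4c_2-6c_1^2-2c_1-\frac12=\frac{2-5d^2}6.$$
Thus $k_1-\rho'(1)=d^2+O(s^{-2})$. The explicit matrix in (6.2) is $O(\kappa)$, and $e^{2\beta(1)}=w(1+O(s^{-1}))$. Using (4.1), we obtain
$$s\partial_s\Lambda=\frac{2\kappa}sv(\eta_0)+\frac{4d^2\kappa^3}N+\frac{iu(\eta_0)}s\big(g_+w-g_-w^{-1}\big)+O\Big(\frac\kappa{s^2}\Big).\tag{10.1}$$
Up to $O(\kappa s^{-2})$, the first two terms equal
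$$s\partial_s\Big[\ln F\Big(-\frac{2\kappa}s\Big)-\frac{4d\kappa^3}N\Big].$$

Now keep $\kappa$ fixed, divide (10.1) by $s$, and integrate from $s$ to $\infty$. The whole path stays in regime (II). We have $w(t)=e^{i\varphi(t)}$ with $\varphi(t)=2p(t)-2\kappa\ln N(t)$, so $\varphi'\asymp t^{d-1}$ and $\varphi''=O(t^{d-2})$. By Lemma 2, $u$ and $u'$ are bounded on $[-2L,0]$, uniformly in $\gamma\in[0,1]$. One integration by parts gives
$$g_\pm\int_s^\infty u(-2\kappa/t)\,w(t)^{\pm1}\frac{dt}{t^2}=O(\kappa s^{-d-1}).$$
By Theorem 1, $\Lambda\to2\ln\mathcal G(i\kappa)+\ln F(0)$ at the upper limit. Consequently
$$\Lambda=2\ln\mathcal G(i\kappa)+\ln F\Big(-\frac{2\kappa}s\Big)-\frac{4d\kappa^3}N+O\Big(\frac\kappa{s^2}\Big),$$
which is (1.7).

In the cubic case $N=16s^3+4xs$. For $\kappa=ts/2$ we get $12\kappa^3/N=3t^3/32+O(s^{-2})$, and (1.2) gives $F(-t)=F_{TW}(x-t)+O(e^{-\pi ts})$. This proves (1.8). ∎

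## References

1. E. Basor, C. Tracy, The Fisher–Hartwig conjecture and generalizations, *Physica A* 177 (1991).
2. E. Basor, H. Widom, Toeplitz and Wiener–Hopf determinants with piecewise continuous symbols, *J. Funct. Anal.* 50 (1983).
3. M. Bertola, M. Cafasso, Fredholm determinants and pole-free solutions to the noncommutative Painlevé II equation, *Comm. Math. Phys.* 309 (2012).
4. E. Bettelheim, P. Wiegmann, Universal Fermi distribution of semiclassical nonequilibrium Fermi states, *Phys. Rev. B* 84 (2011).
5. T. Bothner, P. Deift, A. Its, I. Krasovsky, On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential, I: *Comm. Math. Phys.* 337 (2015); II: *Oper. Theory Adv. Appl.* 259 (2017).
6. T. Bothner, A. Its, Asymptotics of a Fredholm determinant corresponding to the first bulk critical universality class in random matrix models, *Comm. Math. Phys.* 328 (2014).
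7. T. Bothner, A. Its, Asymptotics of a cubic sine kernel determinant, arXiv:1303.1871.
8. A. Budylin, V. Buslaev, Quasiclassical asymptotics of the resolvent of an integral convolution operator with a sine kernel on a finite interval, *Algebra i Analiz* 7 (1995).
9. M. Cafasso, T. Claeys, M. Girotti, Fredholm determinant solutions of the Painlevé II hierarchy and gap probabilities of determinantal point processes, *Int. Math. Res. Not.* (2021).
10. T. Claeys, A. Kuijlaars, Universality of the double scaling limit in random matrix models, *Comm. Pure Appl. Math.* 59 (2006).
11. P. Deift, A. Its, I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher–Hartwig singularities, *Ann. of Math.* 174 (2011).
12. P. Deift, A. Its, X. Zhou, A Riemann–Hilbert approach to asymptotic problems arising in the theory of random matrix models, and also in the theory of integrable statistical mechanics, *Ann. of Math.* 146 (1997).
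13. P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, *Ann. of Math.* 137 (1993).
14. T. Ehrhardt, A status report on the asymptotic behavior of Toeplitz determinants with Fisher–Hartwig singularities, *Oper. Theory Adv. Appl.* 124 (2001).
15. A. Its, A. Izergin, V. Korepin, N. Slavnov, Differential equations for quantum correlation functions, *Int. J. Mod. Phys. B* 4 (1990).
16. N. Kitanine, K. Kozlowski, J. M. Maillet, N. Slavnov, V. Terras, Riemann–Hilbert approach to a generalised sine kernel and applications, *Comm. Math. Phys.* 291 (2009); arXiv:0805.4586.
17. K. Kozlowski, Riemann–Hilbert approach to the time-dependent generalized sine kernel, *Adv. Theor. Math. Phys.* 15 (2011).
18. O. Lisovyy, H. Nagoya, J. Roussillon, Irregular conformal blocks and connection formulae for Painlevé V functions, *J. Math. Phys.* 59 (2018).
19. W. Liu, Y. Zhang, Z. Wang, Z. Qiao, Exact asymptotics of a generalised sine kernel with a saddle point: applications to the impenetrable electron and Bose gases, arXiv:2612.26354.
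20. Z.-X. Meng, S.-X. Xu, Y.-Q. Zhao, Space-time asymptotics of a time-dependent sine-kernel determinant and Painlevé IV transitions, arXiv:2612.19601.
21. F. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
22. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
23. C. Tracy, H. Widom, Level-spacing distributions and the Airy kernel, *Comm. Math. Phys.* 159 (1994).
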